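\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcounter{paraga}[section]
\renewcommand{\theparaga}{{\bf\arabic{paraga}.}}
\newcommand{\paraga}{\medskip\addtocounter{paraga}{1}\noindent{\theparaga\ }}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}
\def\A{{\mathbb A}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}\def\ph{\varphi}\def\th{\theta}\def\la{\lambda}\def\de{\delta}
\def\Ga{\Gamma}\def\Sig{\Sigma}\def\cU{{\mathcal U}}\def\cO{{\mathcal O}}
\def\vol{\operatorname{vol}}\def\dist{\operatorname{dist}}\def\Id{\operatorname{Id}}

\begin{document}

\title[Diffusing orbits along arcs]{Diffusing orbits along arcs: generic dense orbits in the presence of KAM tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

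\begin{abstract}
We describe function spaces in which the KAM theorem and the quasi-ergodic hypothesis are true at the same time. They consist of $C^2$ functions lying in a Besov space $B^s_{p,p}$, with $s$ large and $p<1$.

Consider a nondegenerate integrable Hamiltonian on $\A^n$, $n\geq4$, with a compact connected energy level. Every small perturbation in such a space has invariant tori which fill most of the level, and a generic one has an orbit which is dense in the whole level. In particular, Arnold diffusion occurs on an open and dense subset of a full neighborhood of the integrable system. No convexity is needed. The same holds for exact symplectic maps of $\A^d$, $d\geq2$.

The main tool is a connecting lemma whose perturbation is made of $O(1/\rho)$ bumps of width $O(\rho)$, placed along an arc. The corresponding statements in the $C^k$ topologies, $k\geq3$, are not proved here.
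\end{abstract}

\maketitle

\section{Introduction and main results}

This work starts from the paper \cite{GM} of Gidea and Marco, where diffusing orbits are constructed along chains of invariant cylinders. We ask what can be proved for perturbations of which nothing is known except that they are small, so that no such chain is at hand.

\paraga Let $\A^n=\T^n\times\R^n$, with $\T=\R/\Z$ and angle-action coordinates $(\th,r)$. Consider a Hamiltonian
\[
H(\th,r)=h(r)+f(\th,r),\qquad n\geq3,
\]
on a compact connected energy level. The expected picture, for $f$ in a neighborhood of $0$, has two halves.
\begin{itemize}
\item[(K)] For \emph{every} $f$, invariant tori fill most of the level.
\item[(Q)] For a \emph{generic} $f$, some orbit is dense in the level.
\end{itemize}
The first half is the KAM theorem. The second is the quasi-ergodic hypothesis; see Herman \cite{H98}. It implies Arnold diffusion \cite{A64,A94}, that is, the existence of orbits whose actions visit prescribed open sets. Both halves depend on the space in which $f$ is taken.

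\paraga In the spaces where (K) is known, much less than (Q) has been proved. Diffusion is obtained for perturbations $\eps f$, where the direction $f$ is generic and $\eps$ lies below a threshold depending on $f$. Such a set is a cusp, and need not be dense in any neighborhood of $0$. For convex $h$ this was announced by Mather \cite{Ma04}. Proofs are given in \cite{C19,KZ,CX} and in \cite{Mar,GM}. A recent preprint of Gulkanov \cite{Gu} treats generic analytic $h$ without convexity, again with a threshold depending on $f$. The restriction is inherent in these methods, which need certain resonant terms to dominate the remainders of a normal form. As for (Q), there are examples with orbits that are dense in large parts of the level \cite{KS,GK}.

On the other side, (Q) is known in the lowest regularity. Generic $C^1$ symplectic diffeomorphisms are transitive, by Bonatti--Crovisier \cite{BC} and Arnaud--Bonatti--Crovisier \cite{ABC}. See \cite{BFRV} for $C^2$ Hamiltonians and \cite{AABT} for volume-preserving $W^{1,p}$ homeomorphisms. These topologies are far below the regularity required by KAM theory \cite{CW}. To our knowledge, no space of perturbations with finitely many degrees of freedom was known in which (K) and (Q) both hold. Our aim is to exhibit such spaces.

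\paraga We write $|u|_k$ for the $C^k$ norm. Fix $0<p\leq1$ and $s>0$, and set $K=\lfloor s\rfloor+1$ and $m=\dim\A^n$.

\begin{Def}\label{def:space}
An {\em atom of radius} $\la\in\,]0,1]$ is a $C^K$ function $a$, supported in a ball of radius $\la$, with $|a|_k\leq\la^{-k}$ for $0\leq k\leq K$. We set
\[
[f]=\inf\sum_i|c_i|^p\la_i^{m-sp},
\]
where the infimum is over all representations $f=\sum_ic_ia_i$, valid almost everywhere, with $a_i$ an atom of radius $\la_i$. The space $X^{s,p}(\A^n)$ is the closure of $C_c^\infty(\A^n)$, among the $C^2$ functions, for the distance $|f-g|_2+[f-g]$.
\end{Def}

This is a complete metrizable vector space, which does not depend on $h$. The quantity $[f]^{1/p}$ is an equivalent quasi-norm on the classical Besov space $B^s_{p,p}$ defined by finite differences \cite{DP,HN}, although we shall not use this fact. Thus $f$ has $s$ derivatives in the $L^p$ sense. For $p<1$ these are the basic spaces of nonlinear approximation \cite{D}: their elements are very smooth away from a sparse set.

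By a \emph{KAM torus} we mean an invariant $C^1$ graph over the angles on which the dynamics is conjugate to a Diophantine translation (for flows, up to a change of time).

\paraga Let $h:\R^n\to\R$ be smooth and proper, and let $e$ be a regular value such that $h^{-1}(e)$ is nonempty and connected. Set $\Sig_f=(h+f)^{-1}(e)$. We fix a tubular neighborhood of $\Sig_0$, with projection $\pi$. We fix $c_0>0$ so small that $\Sig_f$ is a regular level and a graph over $\Sig_0$ when $|f|_2<c_0$. Let
\[
\cU=\{f\in X^{s,p}\mid |f|_2<c_0\}.
\]
Our main result is the following.

\begin{thm}\label{thm:flows}
Let $n\geq3$.
\begin{itemize}
\item[(i)] Assume $s<2+\frac{2n-2}{p}$. Then for $f$ in a dense $G_\de$ subset of $\cU$, the flow of $h+f$ has a forward orbit which is dense in $\Sig_f$.
\item[(ii)] Assume $s>2n+2+\frac{n+1}{p}$, and that the Gauss curvature of $h^{-1}(e)$ is nonzero almost everywhere. Then for each $\eta>0$ there is a neighborhood of $0$ in $X^{s,p}$ such that, for every $f$ in it, KAM tori cover $\Sig_f$ up to a set of Liouville measure less than $\eta$.
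\end{itemize}
The two ranges of $s$ overlap when $n\geq4$ and $p<\frac{n-3}{2n}$.
\end{thm}

For instance, one can take $n=4$, $p=1/10$, $s=61$. The curvature condition is iso-energetic nondegeneracy. It is automatic when $h$ is real-analytic, since a compact hypersurface has a point of nonzero curvature.

\begin{cor}\label{cor:diff}
Assume the hypotheses of {\rm(i)} and {\rm(ii)}. Let $O_1,\dots,O_k\subset\R^n$ be open sets which meet $h^{-1}(e)$. There is a neighborhood $\mathcal V$ of $0$ in $X^{s,p}$ with the following properties.
\begin{itemize}
\item For no $f\in\mathcal V$ is the flow on $\Sig_f$ ergodic.
\item For $f$ in an open and dense subset of $\mathcal V$, some orbit in $\Sig_f$ visits the sets $\T^n\times O_1,\dots,\T^n\times O_k$ in this order.
\item For generic $f\in\mathcal V$, every KAM torus in $\Sig_f$ is Lyapunov unstable.
\end{itemize}
\end{cor}

\paraga Systems with three degrees of freedom are reached at the level of their Poincar\'e maps, which are four-dimensional. Let $h:\R^d\to\R$ be smooth. For $|f|_2<c_0$, where now $c_0$ depends only on $d$, the equations
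\begin{equation}\label{eq:gen}
r=R+\partial_\th f(\th,R),\qquad \Theta=\th+\nabla h(R)+\partial_Rf(\th,R)
\end{equation}
define an exact symplectic diffeomorphism $F_f:(\th,r)\mapsto(\Theta,R)$ of $\A^d$. We define $\cU\subset X^{s,p}(\A^d)$ as before.

\begin{thm}\label{thm:maps}
Let $d\geq2$.
\begin{itemize}
\item[(i)] Assume $s<2+\frac{2d-1}{p}$. Then for $f$ in a dense $G_\de$ subset of $\cU$, the map $F_f$ has a forward orbit which is dense in $\A^d$.
\item[(ii)] Assume $s>2d+4+\frac dp$, and that $\det D^2h\neq0$ almost everywhere. Then for each ball $B\subset\R^d$ and each $\eta>0$ there is a neighborhood of $0$ in $X^{s,p}$ such that, for every $f$ in it, KAM tori of $F_f$ cover $\T^d\times B$ up to a set of measure less than $\eta$.
\end{itemize}
The two ranges of $s$ overlap when $p<\frac{d-1}{2d+2}$.
\end{thm}

Here one can take $d=2$, $p=1/8$, $s=25$.

\paraga Let us say plainly what is not achieved. We do not prove (Q), nor the density of diffusion, in the $C^k$ topology with $k\geq3$, or in the analytic one. Our connecting perturbations are smooth, but they are not small in $C^3$. The spaces for which we obtain both (K) and (Q) have $p<1$, and are not Banach spaces. For flows with $n=3$, the two ranges in Theorem~\ref{thm:flows} do not meet. Our results therefore do not contain the cusp theorems quoted above. In exchange for a weaker topology, they give a full neighborhood and a dense orbit.

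\paraga We now describe the proof. As in \cite{GM}, we first produce pseudo-orbits on a section with the help of Poincar\'e recurrence, and then turn them into true orbits. The chain of cylinders is replaced by a single arc joining two given open sets. The twist condition is replaced by the preservation of volume.

Consider the tube of radius $\rho$ around the arc, in a section of dimension $2d$. Its volume is of order $\rho^{2d-1}$. Allow a jump of size about $\rho$ at each visit to the tube. The set of reachable points then gains a volume of order $\rho^{2d}$ at each visit, until the far end is reached. So $O(1/\rho)$ visits suffice, whatever the dynamics. {\bf Theorem~\ref{thm:connect}} realizes such a pseudo-orbit by $O(1/\rho)$ small bumps. The perturbation is thus essentially one-dimensional in the section, and this makes it small in $X^{s,p}$. The KAM tori, on the other hand, form a $d$-parameter family. Most of them avoid any set of dimension less than $d$, and there is room between $1$ and $d$.

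The passage from pseudo-orbits to orbits uses ideas of Pugh \cite{P,PR}, Hayashi \cite{Ha} and Bonatti--Crovisier \cite{BC}: spreading a jump over many iterates, and taking shortcuts. We give complete proofs, because we need the number and the shape of the bumps. The splitting of a Besov function by thresholding is standard \cite{D}. What seems to be new is the use of one arc in place of the topological towers of \cite{BC}, the count of the visits, and the comparison of this count with KAM theory.

\paraga Section~\ref{sec:setting} contains the setting and the statement of Theorem~\ref{thm:connect}. Pseudo-orbits are constructed in Section~\ref{sec:pseudo}. In Section~\ref{sec:real} we prove Theorem~\ref{thm:connect} and parts (i) of Theorems~\ref{thm:flows} and~\ref{thm:maps}. Parts (ii) and Corollary~\ref{cor:diff} are proved in Section~\ref{sec:kam}. Appendix~\ref{app:pugh} proves a linear lemma of Pugh, and Appendix~\ref{app:kam} recalls the KAM theorem that we use.

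\section{The setting: sparse perturbations and free arcs}\label{sec:setting}

\subsection{The spaces $X^{s,p}$}
If $\sum|c_i|^p\la_i^{m-sp}<\infty$, then
\[
\int\sum_i|c_ia_i|^p\leq C\sum_i|c_i|^p\la_i^m<\infty.
\]
Since $p\leq1$, the series $\sum c_ia_i$ converges absolutely almost everywhere. Representations can therefore be concatenated, and $[\,\cdot\,]$ is countably subadditive. Together with the completeness of $C^2$, this shows that $X^{s,p}$ is complete.

Smooth functions with support in a fixed compact set which tend to $0$ in $C^\infty$ also tend to $0$ in $X^{s,p}$. We need one more estimate. Let $u$ be supported in the $\la$-neighborhood of a curve of length $L\geq0$, with $\la\leq1$, and assume $|u|_k\leq A\la^{2-k}$ for $k\leq K$. A partition of unity at scale $\la$ writes $u$ as a combination of at most $C(1+L/\la)$ atoms of radius $\la$, with coefficients at most $CA\la^2$. Hence
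\begin{equation}\label{eq:cost}
[u]\leq CA^p\,(1+L/\la)\,\la^{m-(s-2)p}.
\end{equation}

\subsection{Free arcs}
By a \emph{system} we mean one of the following.
\begin{itemize}
\item A smooth Hamiltonian $H$ on $\A^n$, $n\geq3$, with flow $\Phi^t$ and a compact connected regular level $\Sig=H^{-1}(e)$. We then set $d=n-1$.
\item A map $F=F_f$ of $\A^d$, $d\geq2$, with $f\in C_c^\infty\cap\,\cU$. We then set $\Sig=\A^d$.
\end{itemize}
To perturb the system by $u$ means to replace $H$ by $H+u$, or $f$ by $f+u$.

An \emph{arc} is a smoothly embedded compact interval $\Ga\subset\Sig$. For flows we require it to be nowhere tangent to the vector field. By general position, any two nonempty open subsets of $\Sig$ are joined by an arc.

We attach to $\Ga$ a \emph{section} $S$, which is a symplectic manifold of dimension $2d$. For maps, $S=\A^d$. For flows, $S$ is a small hypersurface of $\Sig$ which contains $\Ga$ and is transverse to the flow. If $W$ is a small open neighborhood of $\Ga$ in $S$, the first return map $\ph$ to $W$ is a volume-preserving bijection between subsets of full measure of $W$. This is Poincar\'e recurrence. For maps it applies because $\T^d\times B$ is invariant for every large ball $B$.

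We also recall that any embedded flow tube over a piece of section has symplectic \emph{flow-box coordinates} $(x,t,E)$ around it, in which $x$ is the point of the section and $H=e+E$.

\begin{Def}
An arc $\Ga$ is {\em $T$-free} if no orbit starting on $\Ga$ is on $\Ga$ again at a time $t\in\,]0,T]$. It is {\em free} if it is $T$-free for every $T$.
\end{Def}

For flows, $T$-freeness means that $(z,t)\mapsto\Phi^t(z)$ embeds $\Ga\times[0,T]$. In both cases it is an open condition, and it implies that all return times to a small enough $W$ exceed $T$.

\begin{lemma}\label{lem:free}
Any arc becomes free after an arbitrarily $C^\infty$-small perturbation, supported in a fixed compact set.
\end{lemma}

\begin{proof}
To begin with, $\Ga$ is $T$-free for $T=0$ (maps) or for some small $T>0$ (flows). Assume that $\Ga$ is $T$-free, and take $W$ with return times greater than $T$. The points of $W$ whose future orbit meets $\Ga$ lie in a countable union $Z$ of smooth curves. The Hamiltonian vector fields with compact support in $W$ span the tangent space at each point of $\Ga$, and $\dim W\geq4$. By parametric transversality, there is an arbitrarily small $b\in C_c^\infty(W)$ whose time-one map $\phi$ satisfies $\phi(\Ga)\cap Z=\emptyset$.

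For maps, replace $F$ by $F\circ\phi$. This amounts to a small perturbation of $f$, with support in a fixed compact set. For flows, add $\chi(t)\psi(E)b(x)$ to $H$ in the flow box over $W$. Here $\chi\in C_c^\infty(]0,T[)$ has integral $1$, and $\psi$ is a cutoff equal to $1$ near $0$. This does not change $H$ near $\Ga$.

In both cases the return map becomes $\ph\circ\phi$, and the return times still exceed $T$. An orbit starting on $\Ga$ now misses $\Ga$ at its first return to $W$. So $\Ga$ is $(2T+1)$-free (maps) or $2T$-free (flows). We repeat this construction. We take the successive perturbations so small that their sum converges in $C^\infty$ and that each of the open conditions already obtained holds in the limit.
\end{proof}

\subsection{The connecting lemma}

\begin{thm}\label{thm:connect}
Let $\Ga$ be a free arc of a system. Let $U$, $V$ be neighborhoods of its endpoints in the phase space, and let $\eps>0$. There are constants $C$, $C_k$ such that, for every small $\rho>0$, there is a smooth function $u=\sum_\alpha u_\alpha$ with the following properties.
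\begin{itemize}
\item[(a)] The sum has at most $C/\rho$ terms, their supports are pairwise disjoint, and $|u|_2\leq\eps$.
\item[(b)] Each $u_\alpha$ is supported in the $\la_\alpha$-neighborhood of a point (maps) or of an orbit segment of duration at most $1$ (flows). Moreover $\la_\alpha\leq C\rho$, and $|u_\alpha|_k\leq C_k\la_\alpha^{2-k}$ for all $k\geq0$.
\item[(c)] The system perturbed by $u$ has a forward orbit from $U$ to $V$. For flows, this orbit has energy $e$.
\end{itemize}
\end{thm}

\section{Pseudo-orbits along an arc}\label{sec:pseudo}

In this section $S$ is any Riemannian manifold of dimension $\nu\geq2$ with a smooth volume, and $\Ga\subset S$ is a smoothly embedded compact interval. For each $z\in\Ga$ and each integer $k\geq0$ we are given a chart $G_{z,k}$ from a neighborhood of $z$ to $\R^\nu$. In the applications, $G_{z,k}$ gives the position of a point about $k$ units of time later.

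\begin{Def}
Let $W\subset S$ be open, and let $\ph$ be a partially defined map of $W$. A {\em pseudo-orbit of height $N$} is a finite sequence of {\em passages}
\[
x^j=(x_0^j,\dots,x_N^j)\in W^{N+1},\qquad 1\leq j\leq J,
\]
such that $x_0^{j+1}=\ph(x_N^j)$ for $j<J$. The pair $(x^j_k,x^j_{k+1})$ is a {\em step of level $k$}. It is {\em trivial} if its two points coincide.
\end{Def}

To \emph{splice} the passages $j\leq j'$ at level $k$ is to replace $x^j,\dots,x^{j'}$ by the single passage
\[
(x^j_0,\dots,x^j_k,x^{j'}_{k+1},\dots,x^{j'}_N).
\]
The result is a pseudo-orbit with the same first and last points. Apart from $(x^j_k,x^{j'}_{k+1})$, its steps form a subsequence of the old ones.

\begin{prop}\label{prop:pseudo}
Let $0<\kappa<1/2$. There exist an integer $N$, a constant $C$, a division of $\Ga$ into consecutive closed subarcs $\Ga_1,\dots,\Ga_q$, points $z_i\in\Ga$, and sets $I_i\subset\{0,\dots,N-1\}$ with $I_i\cap I_{i+1}=\emptyset$, such that the following holds.

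For $k\in I_i$, the chart $G_{i,k}:=G_{z_i,k}$ is defined near $\Ga_i$. For every small $\rho>0$ there are open neighborhoods $W_i$ of $\Ga_i$, within distance $C\rho$ of $\Ga_i$, with the property below. Set $W=\bigcup W_i$, and let $\ph$ be any volume-preserving bijection between subsets of full measure of $W$. Then there exist a pseudo-orbit of height $N$ and, for each $k$, a family of pairwise disjoint {\em cells of level $k$}, such that:
\begin{itemize}
\item[(1)] $J\leq C/\rho$, and $x_0^1$, $x_0^J$ are within $C\rho$ of the first and last points of $\Ga$;
\item[(2)] a cell of level $k$ has the form $G_{i,k}^{-1}(\overline B(c,\la))\subset W_i$, where $k\in I_i$, $\la\leq C\rho$, and the ball lies in the image of the chart; its {\em core} is $G_{i,k}^{-1}(\overline B(c,\kappa\la))$;
\item[(3)] a step of level $k$ either is trivial and lies in no cell of level $k$, or lies in the core of such a cell; each cell contains exactly one step of its level.
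\end{itemize}
\end{prop}

\begin{proof}
Set $M=161^\nu$ and $\Lambda=3/\kappa$, and fix $\eta>0$ with $2\eta\Lambda^M\leq1$. The constants $c,C>0$ below do not depend on $\rho$ or $\ph$.

\paraga \emph{Choice of the subarcs.}
For $z\in\Ga$, identify a neighborhood of $z$ with an open subset of $\R^\nu$, and set $\|v\|_k=|DG_{z,k}(z)v|$. Given $k_0\geq0$, apply Lemma~\ref{lem:pugh} of Appendix~\ref{app:pugh} to the norms $(\|\cdot\|_k)_{k\geq k_0}$. We get a Euclidean norm $|\cdot|_*$, a finite interval of integers $I$ beginning at $k_0$, and linear maps $(P_k)_{k\in I}$. Their sum is $\Id$, their partial sums have $|\cdot|_*$-norm at most $2$, and
\begin{equation}\label{eq:pugh}
\|P_kv\|_k\leq\eta\,\mu_k|v|_*,\qquad \mu_k:=\min_{|v|_*=1}\|v\|_k.
\end{equation}
On a small convex neighborhood $O(z,k_0)$ of $z$ we have
\begin{equation}\label{eq:bilip}
\tfrac12\|x-x'\|_k\leq|G_{z,k}(x)-G_{z,k}(x')|\leq2\|x-x'\|_k,\qquad k\in I.
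\end{equation}

Divide $\Ga$ into finitely many subarcs, each contained in some $O(z,0)$. Let $N_1$ exceed all the elements of the corresponding intervals $I$. Around each division point $z$ take a small closed subarc contained in $O(z,N_1)$, these subarcs being disjoint. They are the $\Ga_i$ with $i$ even. The closures of the remaining subarcs are the $\Ga_i$ with $i$ odd.

Each $\Ga_i$ thus comes with a point $z_i$, a neighborhood $O_i$, a norm $|\cdot|_i$ and an interval $I_i$, whose first element we denote by $k_i$. For a suitable $N$, we have $I_i\subset[0,N_1[$ and $k_i=0$ for odd $i$, while $I_i\subset[N_1,N[$ and $k_i=N_1$ for even $i$. Set
\[
\de_i(x)=\rho-\dist_{|\cdot|_i}(x,\Ga_i),\qquad W_i=\{x\in O_i\mid\de_i(x)>0\}.
\]
For small $\rho$, the sets $W_i$ with indices of the same parity are disjoint, and $\vol W\leq C\rho^{\nu-1}$.

\paraga \emph{A pseudo-orbit with few passages.}
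Choose open balls $D_1,\dots,D_L$ as follows. Each is a $|\cdot|_i$-ball of radius $\rho/100$ centered on $\Ga_i$, for some $i$. The balls $D_1$ and $D_L$ are centered at the endpoints of $\Ga$, and
\[
\vol(D_{l-1}\cap D_l)\geq c\rho^\nu,\qquad 2\leq l\leq L.
\]
(Where two subarcs meet, we use two balls with the same center.) For $A\subset W$, let $A^+$ be the union of $A$ and of all the $D_l$ which meet $A$. Define
\[
A_0=D_1,\qquad A_{j+1}=A_j\cup\ph(A_j^+).
\]
Suppose that $A_j$ misses $D_L$, and let $D_l$ be the first ball that it misses. Then $l\geq2$ and $D_{l-1}\cap D_l\subset A_j^+\setminus A_j$. Hence
\[
\vol A_{j+1}\geq\vol A_j^+\geq\vol A_j+c\rho^\nu.
\]
Therefore $A_j$ meets $D_L$ for some $j\leq C/\rho$.

This gives a pseudo-orbit from $D_1$ to $D_L$ with at most $C/\rho$ passages. Each passage has at most one nontrivial step. This step joins two points of a ball $D_l$, and we place it at the level $k_i$ of the subarc attached to $D_l$. In particular, every step $(a,b)$ of level $k_i$ with $a\in W_i$ satisfies $|b-a|_i\leq\de_i(a)/40$. None of the following operations increases the number of passages.

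\paraga \emph{Thinning out.}
Fix $i$. Consider the passages for which $a^j:=x^j_{k_i}$ lies in $W_i$, and write $b^j=x^j_{k_i+1}$ and $\de^j=\de_i(a^j)$. Take the first of them, $j$, and let $j'\geq j$ be the last one with $|a^{j'}-a^j|_i\leq\de^j/40$. Splice $j$ and $j'$ at level $k_i$. Since $\de_i$ is $1$-Lipschitz, the new step has length at most $\de^j/40+\de^{j'}/40\leq\de^j/10$. Go on to the next of these passages, and repeat. At the end,
\begin{equation}\label{eq:sep}
|b^j-a^j|_i\leq\de^j/10,\qquad |a^{j'}-a^j|_i>\de^j/40\quad\text{for }j<j'.
\end{equation}
We do this for each $i$ in turn. The splices made for one index only delete steps belonging to the other indices. So \eqref{eq:sep} finally holds for all $i$.

\paraga \emph{Spreading the steps.}
For each $i$ and each passage with $a^j\in W_i$, redefine
\[
x^j_{k+1}=a^j+\sum_{k_i\leq l\leq k}P_l(b^j-a^j),\qquad k\in I_i.
\]
The last of these points is still $b^j$. All of them lie within $\de^j/5$ of $a^j$, hence in $W_i$. For $k\in I_i$, the steps of level $k$ of the other passages lie outside $W_i$. Every nontrivial step now lies in some $W_i$ and has its level in $I_i$.

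Fix $i$ and $k\in I_i$. For the passages with $a^j\in W_i$, set
\[
y_j=G_{i,k}(x^j_k),\qquad w_j=\mu_k\de^j/10.
\]
By \eqref{eq:pugh}, \eqref{eq:bilip} and \eqref{eq:sep},
\begin{equation}\label{eq:small}
|G_{i,k}(x^j_{k+1})-y_j|\leq2\eta w_j.
\end{equation}
For small $\rho$, the ball $\overline B(y_j,w_j)$ lies in $G_{i,k}(O_i)$. By \eqref{eq:bilip}, its preimage is within $\de^j/5$ of $x_k^j$, and so lies in $W_i$.

We claim that $y_l\in\overline B(y_j,w_j)$ for at most $M$ indices $l$. For such an index,
\[
|\de^l-\de^j|\leq|a^l-a^j|_i\leq\tfrac25\de^j+\tfrac15\de^l.
\]
It follows that $\frac12\de^j\leq\de^l\leq\frac74\de^j$, and then that $|a^l-a^j|_i<\de^j$. By \eqref{eq:sep}, these points $a^l$ are more than $\de^j/80$ apart. Comparing volumes proves the claim. Note that $M$ does not depend on $\eta$ or on the norm $|\cdot|_i$.

\paraga \emph{Construction of the cells.}
Keep $i$ and $k$ fixed, and start from the balls $\overline B(y_j,t_j)$ with $t_j=2\eta w_j$. Suppose that two of the enlarged balls $\overline B(y_j,t_j/\kappa)$ and $\overline B(y_l,t_l/\kappa)$ meet, with $t_j\geq t_l$. We then discard the ball of index $l$ and multiply $t_j$ by $\Lambda$. The new ball $\overline B(y_j,t_j)$ contains the two old ones. We repeat until the enlarged balls are pairwise disjoint.

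No radius is multiplied $M$ times. Indeed, the resulting ball would have radius $2\eta\Lambda^Mw_j\leq w_j$, and would contain $y_l$ for $M+1$ indices $l$. So the final radii satisfy $t_j/\kappa\leq w_j\leq C\rho$.

The preimages under $G_{i,k}$ of the final enlarged balls are our cells of level $k$ in $W_i$. They satisfy (2). By \eqref{eq:small}, every step of level $k$ in $W_i$ lies in one of their cores. We make this construction for all $i$ and all $k\in I_i$.

\paraga \emph{Last shortcuts.}
If a cell of level $k$ contains two steps of that level, we splice the two passages at level $k$. The new step lies in the same core. After finitely many such operations, each cell contains at most one step of its level. We discard the cells which contain none, and (3) follows.

Finally, $x_0^1\in D_1$ and $x_N^J\in D_L$, and all steps have length at most $C\rho$. This gives~(1).
\end{proof}

\section{Realization of pseudo-orbits and existence of dense orbits}\label{sec:real}

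\subsection{Proof of Theorem~\ref{thm:connect}}
Fix an even function $\beta\in C_c^\infty(]-1,1[)$ equal to $1$ on $[-\frac12,\frac12]$. We apply Proposition~\ref{prop:pseudo} to the section $S$ and to the first return map $\ph$ to $W$. There are at most $NJ\leq C/\rho$ cells, and each will contribute one term $u_\alpha$. The constants $c_1$, $c_2$, $C'_k$ below depend on the system and the arc, but not on $\kappa$ or $\rho$. We choose $\kappa$ small in terms of them and of $\eps$, and then take $\rho$ small. Since $\Ga$ is free, the return times to $W$ then exceed $N$.

\paraga \emph{Maps.}
Take $G_{z,k}=F^k$, read in flat coordinates. Everything takes place in a fixed compact invariant set $\T^d\times\overline B$. The sets $F^k(W)$, $0\leq k<N$, are pairwise disjoint, and so are the balls $\overline B(c,\la)$ attached to the cells.

Let $Q(\th,r)=(\th,R)$ be the diffeomorphism defined by \eqref{eq:gen}. Then $F_{f+u}(z)=F(z)$ whenever $Q(z)$ is outside the support of $u$. Consider a cell, with ball $\overline B(c,\la)$ and step $(x^j_k,x^j_{k+1})$. Set $a=F^k(x^j_k)$ and $b=F^k(x^j_{k+1})$. Write $a=(\th,r)$ and $F(b)=(\Theta,R)$, and set $y=(\th,R)$. By \eqref{eq:gen}, the equality $F_{f+u}(a)=F(b)$ holds as soon as $du(y)=\xi$, where
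\[
\xi=\big(r-R-\partial_\th f(y),\ \Theta-\th-\nabla h(R)-\partial_Rf(y)\big)
\]
and the second component is taken to be the small representative modulo $\Z^d$. Both $\xi$ and $y-Q(a)$ vanish when $b=a$. Hence $|\xi|$ and $|y-Q(c)|$ are at most $c_1\kappa\la$. Set
\[
u_\alpha(x)=\beta\Big(\frac{|x-y|}{c_2\la}\Big)\,\langle\xi,x-y\rangle.
\]
For $c_2$ and $\kappa$ small, $u_\alpha$ is supported in $Q(B(c,\la))$, and $|u_\alpha|_k\leq C_k'\kappa\la^{2-k}$. This gives (a) and (b).

By (3), the map $F_{f+u}$ sends $F^k(x^j_k)$ to $F^{k+1}(x^j_{k+1})$ for all $j$ and all $k<N$. So $F_{f+u}^N(x_0^j)=F^N(x^j_N)$. From time $N$ until its return to $W$, the $F$-orbit of $x_N^j$ avoids $\bigcup_{k<N}F^k(W)$, and is therefore unaffected by $u$. Thus the perturbed orbit of $x_0^j$ reaches $\ph(x_N^j)=x_0^{j+1}$. With (1), this proves (c).

\paraga \emph{Flows.}
Fix finitely many flow-box charts $(x,t,E)$, with Darboux coordinates $x\in\R^{2d}$, such that relatively compact boxes $\{|x|<\sigma,\ 0<t<\tau,\ E=0\}$ with $\tau<1/4$ cover $\Sig$. For each chart fix $\chi\in C_c^\infty(]0,\tau[)$ with integral $1$. Given $z\in\Ga$ and $k$, choose a box which contains $\Phi^{k+1/2}(z)$. For $z'\in S$ near $z$, let $G_{z,k}(z')$ be the $x$-coordinate of $\Phi^{k+1/2}(z')$. The corresponding crossing of the box by the orbit of $z'$ takes place between the times $k+\frac14$ and $k+\frac34$.

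Consider a cell, with ball $\overline B(c,\la)$, and let $a,b\in\overline B(c,\kappa\la)$ be the images of the two points of its step. Let $\xi$ be the linear form on $\R^{2d}$ whose Hamiltonian vector field is $b-a$. In the corresponding chart set
\[
u_\alpha(x,t,E)=\chi(t)\,\beta\Big(\frac E\la\Big)\,\beta\Big(\frac{|x-c|}{\la}\Big)\,\xi(x-c).
\]
Then $|u_\alpha|_k\leq C_k'\kappa\la^{2-k}$. For a given pair $(i,k)$, the supports are disjoint because the balls are. For different pairs, they lie in small neighborhoods of the compact sets $\Phi^{[k+1/4,k+3/4]}(\Ga_i)$, $k\in I_i$. These sets are pairwise disjoint, since $\Ga$ is free and $I_i\cap I_{i+1}=\emptyset$. This gives (a) and (b), with $\la_\alpha$ a fixed multiple of $\la$.

In the support of $u_\alpha$, on the level $H+u=e$, we have $|E|=|u_\alpha|<\la/2$. So the cutoff in $E$ is locally equal to $1$ there, and $\dot t=1$. Moreover $\dot x=\chi(t)(b-a)$ as long as $|x-c|<\la/2$. The orbit which enters the box at $x=a$ therefore leaves it at $x=b$.

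The support of $u_\alpha$ meets $\Sig$ only along the orbits of its cell, between the times $k$ and $k+1$. By (3), the perturbed flow takes $\Phi^k(x^j_k)$ to $\Phi^{k+1}(x^j_{k+1})$. We conclude as for maps. \qed

\subsection{Proof of Theorems~\ref{thm:flows}(i) and~\ref{thm:maps}(i)}
We begin with flows. For nonempty open sets $U,V\subset\Sig_0$, let $\cO(U,V)$ be the set of $f\in\cU$ for which some forward orbit in $\Sig_f$ goes from $\pi^{-1}(U)$ to $\pi^{-1}(V)$. This set is open, since $\Sig_f$ and the flow depend continuously on $f\in C^2$.

Let us show that it is dense. It is enough to approximate $f\in C_c^\infty\cap\,\cU$. By Lemma~\ref{lem:free}, we may assume that a free arc joins $\pi^{-1}(U)$ to $\pi^{-1}(V)$ in $\Sig_f$. Fix a small $\eps>0$ and let $u$ be given by Theorem~\ref{thm:connect}. Then $f+u\in\cO(U,V)$ and $|u|_2\leq\eps$. The exponent
\[
\gamma=2n-1-(s-2)p
\]
is greater than $1$ by hypothesis. By \eqref{eq:cost},
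\[
[u]\leq C\sum_\alpha\la_\alpha^{\gamma}\leq C'\rho^{\gamma-1},
\]
where $C'$ depends on $\eps$ but not on $\rho$. So $[u]\leq\eps$ for small $\rho$, and density follows.

The intersection of the $\cO(U,V)$, for $U,V$ in a countable basis, is a dense $G_\de$ subset of $\cU$. Let $f$ belong to it. For each $V$ in the basis, the points whose forward orbit meets $\pi^{-1}(V)$ form an open and dense subset of $\Sig_f$. By Baire's theorem, some forward orbit meets all the sets $\pi^{-1}(V)$, and is dense.

For maps we argue in the same way with open sets $U,V\subset\A^d$. We use \eqref{eq:cost} with $L=0$, and the exponent is $\gamma=2d-(s-2)p>1$. \qed

\begin{rem}
{\em Integrability played no role in the proof for flows: $h$ may be any smooth proper Hamiltonian on $\A^n$ with a connected regular level. The proof also applies to the Banach space obtained as the closure of $C_c^\infty$ in $C^2\cap W^{k,q}$, where $1\leq q<\infty$ and $k<2+\frac{2n-2}{q}$ is an integer. Indeed the supports are disjoint, so that
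\[
\|u\|^q_{W^{k,q}}\leq C\sum_\alpha\la_\alpha^{2n-1-(k-2)q}\longrightarrow0\quad\text{as }\rho\to0.
\]
Thus a dense orbit is generic, for example, in $C^2\cap H^n$ and in $C^2\cap W^{2n-1,1}$.}
\end{rem}

\section{Persistence of the tori and end of the proofs}\label{sec:kam}

We first show that a small element of $X^{s,p}$ agrees with a $C^\ell$-small function outside a thin set.

\begin{lemma}\label{lem:split}
Let $\ell\geq1$ and $1\leq d\leq m$ be integers with $s>\ell+\frac{m-d}{p}$, and let $\mu>0$. If $f\in X^{s,p}$ and $[f]$ is small enough, then there exist a function $g$ with $|g|_\ell\leq\mu$ and countably many balls, with radii satisfying $\sum\la_i^d\leq\mu$, such that $f=g$ and $df=dg$ at every point outside these balls.
\end{lemma}

\begin{proof}
Take a representation $f=\sum c_ia_i$ with $\sum|c_i|^p\la_i^{m-sp}\leq\de$. For a dyadic cube $Q$ of side $2^{-j}$, $j\geq0$, consider the atoms with center in $Q$ and radius in $]2^{-j-1},2^{-j}]$. Let $g_Q$ be the sum of the corresponding terms $c_ia_i$, and $c_Q$ the sum of the corresponding $|c_i|$. Then $|g_Q|_\ell\leq Cc_Q2^{j\ell}$, and $g_Q$ is supported in a ball $B_Q\supset Q$ of radius $\la_Q=C2^{-j}$. Set $\sigma=s-\frac{m-d}p>\ell$. Since $p\leq1$,
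\[
\sum_Q(c_Q2^{j\sigma})^p\,2^{-jd}\leq C\de.
\]
Fix $\mu'>0$. Call $Q$ \emph{good} if $c_Q2^{j\sigma}\leq\mu'$, and \emph{bad} otherwise. Let $g$ be the sum of the $g_Q$ over the good cubes. For each $j$ the balls $B_Q$ have bounded overlap. Hence
\[
|g|_\ell\leq C\mu'\sum_j2^{j(\ell-\sigma)}\leq C\mu',\qquad \sum_{Q\ \rm bad}\la_Q^d\leq C\de\,(\mu')^{-p}.
\]

We have $f=g$ almost everywhere outside the bad balls. The differential of a $C^1$ function vanishes almost everywhere on its zero set. So the open set
\[
Z=\{f\neq g\}\cup\{df\neq dg\}
\]
is covered by the bad balls up to a null set. It remains to cover all of it.

Let $z\in Z$ lie outside the tripled bad balls $3B_Q$, and choose $t<1/20$ with $B(z,t)\subset Z$. A bad ball which meets $B(z,t)$ has radius at most $t/2$, and is contained in $B(z,2t)$. Comparing volumes gives $\sum(\la_Q/t)^m\geq1$, the sum being over these balls. Since $d\leq m$, it follows that
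\[
t^d\leq\sum_{Q\ {\rm bad},\ B_Q\subset B(z,2t)}\la_Q^d.
\]
By Vitali's lemma, there are disjoint balls $B(z_l,2t_l)$ of this kind such that the balls $B(z_l,10t_l)$ cover all such points $z$. Then $\sum t_l^d\leq\sum_{Q\ \rm bad}\la_Q^d$. The tripled bad balls and the $B(z_l,10t_l)$ cover $Z$. We conclude by choosing first $\mu'$ and then $\de$ small.
\end{proof}

\begin{Def}
A family of graphs of maps $v:\T^k\to\R^d$ is {\em $C$-parallel} if each $v$ is $C$-Lipschitz, and if any two members satisfy
\[
|v(\th)-v'(\th)|\leq C\,|v(\th')-v'(\th')|\qquad\text{for all }\th,\th'.
\]
\end{Def}

The members of such a family which meet a given ball of radius $\la$ stay within $C(2+2C)\la$ of each other. Hence
\begin{equation}\label{eq:hit}
\text{their union lies in a set of measure at most } C'\la^d,
\end{equation}
where $C'$ depends only on $C$ and $d$.

\begin{proof}[Proof of Theorem~\ref{thm:flows}{\rm(ii)}]
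Set $d=n-1$ and $\ell=2d+4$. The hypothesis on $s$ is then that of Lemma~\ref{lem:split}. Let $g$ be the function that it associates to $f$.

Take a point of $h^{-1}(e)$ with nonzero curvature, where, say, $\partial_{r_n}h\neq0$. Near it, $h^{-1}(e)$ has an equation $r_n+\widetilde h(r')=0$, with $r'\in\R^d$ and $\det D^2\widetilde h\neq0$. Above this patch, $\Sig_f$ and $\Sig_g$ are graphs over the coordinates $(\th,r')$. The level $\Sig_g$ has an equation
\[
r_n+\widetilde h(r')+w(\th,r')=0,\qquad |w|_\ell\leq C\mu.
\]
Its orbits, parametrized by $\th_n$, are those of the time-periodic Hamiltonian $\widetilde h+w$.

Let $B_0$ be the ball of Lemma~\ref{lem:kam}, and fix $\eta'>0$. For small $\mu$, that lemma provides a $C$-parallel family of KAM tori of $h+g$. In the coordinates $(\th,r')$ it covers $\T^n\times B_0$ up to measure $\eta'$, and $C$ does not depend on $\mu$. We remove the tori which meet one of the balls of Lemma~\ref{lem:split}. By \eqref{eq:hit}, we lose a measure at most $C'\mu$. Along each remaining torus, $h+f$ and $h+g$ have the same value and the same vector field. So it is a KAM torus of $h+f$ contained in $\Sig_f$.

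Finitely many such patches cover $h^{-1}(e)$ up to a set of arbitrarily small area. The Liouville measure of $\Sig_f$, projected to $\Sig_0$, has uniformly bounded density. So it is enough to choose first the patches, then $\eta'$, then $\mu$, and finally the neighborhood of $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}{\rm(ii)}]
Apply Lemma~\ref{lem:split} with $m=2d$ and $\ell=2d+4$. We have $F_g=\Phi_h^1\circ F^0_g$, where $\Phi_h^t$ is the flow of $h$ and $F_g^0$ is defined by \eqref{eq:gen} with $h=0$. Let $\zeta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. The isotopy $\Phi_h^t\circ F^0_{\zeta(t)g}$ is generated by $h+w$, where
\[
w_t=\zeta'(t)\,g\circ Q_t\circ\Phi_h^{-t}
\]
and $Q_t$ is the inverse of $(\th,R)\mapsto(\th+\zeta(t)\partial_Rg(\th,R),R)$. The function $w$ extends periodically in $t$, and $|w|_{2d+3}\leq C\mu$ over bounded sets of actions.

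Apply Lemma~\ref{lem:kam} near a point where $\det D^2h\neq0$, with error $\eta'$. The slices of the tori at $t=0$ form a parallel family of KAM tori of $F_g$. They cover $\T^d\times\frac12B_0$ up to measure $\eta'$. Indeed, the isotopy preserves volume and, for small $\mu$, keeps this set inside $\T^d\times B_0$. We remove the tori which meet the balls of Lemma~\ref{lem:split} enlarged by a factor~$2$. Here the point is that $F_f(z)=F_g(z)$ whenever $df=dg$ at the point $(\th,R)$ associated with $z$ by $g$, and that $z\mapsto(\th,R)$ is $C^1$-close to the identity; so the enlarged balls are centered at the preimages of the original centers under this map. By \eqref{eq:hit} we lose a measure at most $C'\mu$, and the remaining tori are KAM tori of $F_f$. We conclude with finitely many patches, as above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diff}]
Take $\mathcal V$ so small that $\Sig_f$ meets each $\T^n\times O_i$, and that the construction above gives tori of positive total measure in each of two disjoint patches. These are two disjoint invariant sets of positive measure, so the flow is not ergodic.

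Every tail of a dense forward orbit is dense. Such an orbit visits the sets $\T^n\times O_i$ in any prescribed order, and the existence of an orbit with a given finite itinerary is an open condition on $f$. A dense orbit also goes from every neighborhood of a KAM torus to every open subset of $\Sig_f$, so the torus is unstable.
\end{proof}

\appendix

\section{Pugh's linear lemma}\label{app:pugh}

The following is a form of the algebraic lemma behind the $C^1$ closing lemma \cite{P,PR}.

\begin{lemma}\label{lem:pugh}
Let $(\|\cdot\|_k)_{k\geq0}$ be Euclidean norms on a finite-dimensional space $E$, and let $\eta>0$. There exist a Euclidean norm $|\cdot|_*$ and linear maps $P_0,\dots,P_{N-1}$ of $E$ such that:
\begin{itemize}
\item[(a)] $P_0+\dots+P_{N-1}=\Id$;
\item[(b)] each partial sum $S_l=\sum_{k<l}P_k$ has $|\cdot|_*$-norm less than $2$;
\item[(c)] $\|P_kv\|_k<\eta\,\mu_k|v|_*$ for $v\neq0$, where $\mu_k=\min_{|v|_*=1}\|v\|_k$.
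\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\dim E$, with $N=0$ when $E=0$. Fix an auxiliary Euclidean norm $|\cdot|$. The conclusion is unchanged if each $\|\cdot\|_k$ is multiplied by a constant. So we may write $\|v\|_k=|A_k^{-1}v|$, with $A_k$ symmetric, positive and of norm $1$. Along a subsequence, $A_k\to A\neq0$. Let $E'$ be the image of $A$, with the norm $|v|'=|A^{-1}v|$. Let $E''$ be the kernel of $A$, and $\Pi$ the projection onto $E''$ along $E'$.

\paraga \emph{The quotient.}
Give $E''$ the norms $\|y\|''_k=\min\{\|v\|_k\mid\Pi v=y\}$. The minimum is attained at $v=\sigma_ky$, with $\sigma_k$ linear. The induction hypothesis provides a norm $|\cdot|''$, maps $P_k''$ for $k<N''$, and numbers $\mu_k''$. For $t>0$ set
\[
|v|_*^2=t^2\big(|v-\Pi v|'\big)^2+\big(|\Pi v|''\big)^2,\qquad P_k=\sigma_kP''_k\Pi\quad(k<N'').
\]
As $t\to0$, the number $1/\mu_k=\max_{\|v\|_k\leq1}|v|_*$ tends to $1/\mu_k''$. Since $\|P_kv\|_k=\|P_k''\Pi v\|_k''$, property (c) holds for $k<N''$ when $t$ is small. For $l\leq N''$ we have $\Pi S_l=S_l''\Pi$ and $|(\Id-\Pi)S_lv|'\leq C|\Pi v|''$, with $C$ independent of $t$. So (b) also holds for $l\leq N''$ when $t$ is small. Fix such a $t$. The map $D=\Id-S_{N''}$ takes its values in $E'$, and its $|\cdot|_*$-norm is less than $3$.

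\paraga \emph{The subspace.}
Along the subsequence, the maps $J_k=A_kA^{-1}:E'\to E$ tend to the inclusion, and
\[
1/\mu_k=\max_{|v|\leq1}|A_kv|_*\longrightarrow\max_{|v|\leq1}|Av|_*=t.
\]
For $v\in E'$ we have $\|J_kv\|_k=|v|'=|v|_*/t$. This is at most $2\mu_k|v|_*$ for large $k$ in the subsequence. Fix an integer $L>6/\eta$ and choose $L$ such indices $k\geq N''$. Set $P_k=J_kD/L$ for these indices, and $P_k=0$ for the other $k\geq N''$ up to the last chosen one. Then $\|P_kv\|_k\leq(6/L)\mu_k|v|_*$.

As the chosen indices tend to infinity, the new partial sums tend to convex combinations of $S_{N''}$ and $\Id$, and the total sum $S_N$ tends to $\Id$. For large indices, the maps $P_kS_N^{-1}$ therefore satisfy (a), (b) and (c).
\end{proof}

\section{A reminder on KAM theory}\label{app:kam}

We use the finitely differentiable KAM theorem of P\"oschel \cite{Po}, in the version of Bounemoura \cite[Section~1 and the theorem with parameters of Section~2]{Bo}.

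\medskip
\noindent{\bf Theorem (KAM).} {\em Let $h_0$ be smooth near a closed ball $B\subset\R^n$, and assume that $\nabla h_0$ is a diffeomorphism there. For each $\eta>0$ there are $\mu,C>0$ with the following property. If $|w|_{2n+1}\leq\mu$ on $\T^n\times B$, then $h_0+w$ has a family of KAM tori, indexed by their frequencies $\omega$, which covers $\T^n\times B$ up to measure $\eta$. These tori are the graphs of $C$-Lipschitz maps $v_\omega$, and}
\[
C^{-1}|\omega-\omega'|\leq|v_\omega(\th)-v_{\omega'}(\th)|\leq C|\omega-\omega'|\qquad\text{\em for all }\th.
\]

\medskip
The last inequalities come from the formula $v_\omega=\Ga_\omega+(\nabla h_0)^{-1}(\ph(\omega))$ of \cite{Bo}, in which $\Ga_\omega$ and $\ph-\Id$ have small Lipschitz constants in $\omega$. We need the following time-periodic version.

\begin{lemma}\label{lem:kam}
Let $\widetilde h$ be smooth on a ball $B_1\subset\R^d$ centered at $r_0$, with $\det D^2\widetilde h(r_0)\neq0$. There is a ball $B_0\subset B_1$ centered at $r_0$ such that, for each $\eta>0$, there are $\mu,C>0$ with the following property. If $w(\th,t,r)$ satisfies $|w|_{2d+3}\leq\mu$ on $\T^{d+1}\times B_1$, then the time-periodic Hamiltonian $\widetilde h+w$ has a $C$-parallel family of KAM tori which covers $\T^{d+1}\times B_0$ up to measure $\eta$.
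\end{lemma}

\begin{proof}
Let $E$ be the action conjugate to $t$. The function $h_0=\exp(E+\widetilde h(r))$ has a nondegenerate Hessian at $(r_0,-\widetilde h(r_0))$. Apply the KAM theorem to $\exp(E+\widetilde h+w)$ on a small ball $B$ around this point. Choose $B_0$ and $a>0$ with
\[
\{r\in B_0,\ |E+\widetilde h(r)|\leq2a\}\subset B.
\]
Each torus lies in a level of $E+\widetilde h+w$. By Fubini's theorem, there is a level with value in $[-a,a]$ whose tori cover $\T^{d+1}\times B_0$, in the coordinates $(\th,t,r)$, up to measure $\eta/(2a)$. On this level the flow is that of $\widetilde h+w$, up to a constant change of time. Moreover $E$ is a uniformly Lipschitz function of $r$ there, so the $r$-components of the $v_\omega$ form a parallel family. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
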